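\documentclass[11pt]{amsart}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{tikz}
\usepackage{ytableau}
\usepackage{hyperref}
\ytableausetup{boxsize=1.1em}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\M}{\operatorname{M}}
\newcommand{\SPP}{\mathcal{SPP}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\title[The shifted double staircase formula]{A mean value proof of the \\ shifted double staircase formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hopkins--Lai product formulas for plane partitions of shifted double staircase shape and for lozenge tilings of flashlight regions. The number of such plane partitions with a prescribed main diagonal is a polynomial in that diagonal. We show that the sum of this polynomial over a box is a constant times its value at the center of the box. Both the constant and the central value are ratios of Vandermonde determinants.
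\end{abstract}

\maketitle

\section{Introduction and statement of results} \label{sec:intro}

The \dfn{shifted shape} of a strict partition $\lambda=(\lambda_1>\cdots>\lambda_n>0)$ consists of the boxes $(i,j)$ with $1\le i\le n$ and $i\le j<i+\lambda_i$. A \dfn{plane partition} of this shape assigns a nonnegative integer $\pi_{i,j}$ to each box, in such a way that the entries never increase as we move right or down. We write $\SPP^m(\lambda)$ for the set of those with no entry above $m$. The classical example is the \dfn{shifted staircase} $\delta_n\coloneqq(n,n-1,\ldots,1)$, whose plane partitions are the upper halves of symmetric plane partitions. Here the formula
\begin{equation} \label{eq:symmetric}
\#\SPP^m(\delta_n)=\prod_{1\le i\le j\le n}\frac{m+i+j-1}{i+j-1}
\end{equation}
was predicted by MacMahon~\cite{macmahon} and established by Andrews~\cite{andrews} and Macdonald~\cite{macdonald}.

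Hopkins and Lai extended~\eqref{eq:symmetric} to the \dfn{shifted double staircases} $\delta_n+\delta_k$.

\begin{thm}[{\cite[Theorem~1.1]{HL}}] \label{thm:sds}
For $0\le k\le n$ and $m\ge0$,
\[\#\SPP^m(\delta_n+\delta_k)=\prod_{1\le i\le j\le n}\frac{m+i+j-1}{i+j-1}\prod_{1\le i\le j\le k}\frac{m+i+j}{i+j}.\]
\end{thm}

They obtained this from a more general result about lozenge tilings. Draw the triangular lattice with one family of lines vertical. The \dfn{flashlight region} $F_{x,y,z,t}$ is enclosed by the following walk: $y+2z$ steps southeast; $x+t$ steps south; $z$ repetitions of a southwest step followed by a northwest step; $t$ steps north; $y$ steps southwest; and $x+y+z$ steps north. (If $z=0$, the $t$ retraced steps are discarded.) The last side is \dfn{free}, meaning that lozenges may stick out halfway across it. See Figure~\ref{fig:flashlight}. Let $\M(F_{x,y,z,t})$ be the number of lozenge tilings of this region.

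\begin{thm}[{\cite[Theorem~1.2]{HL} for $y>0$}] \label{thm:flashlight}
For all nonnegative integers $x,y,z,t$,
\[\M(F_{x,y,z,t})=\prod_{1\le i\le j\le y+z}\frac{x+i+j-1}{i+j-1}\prod_{1\le i\le j\le z}\frac{x+i+j}{i+j}\;\prod_{i=1}^{t}\prod_{j=1}^{z}\frac{x+z+2i+j}{x+2i+j-1}.\]
\end{thm}

\begin{figure}
\centering
\begin{tikzpicture}[x={(0.476cm,-0.275cm)},y={(0cm,0.55cm)},baseline=2cm]
\begin{scope}
\clip (0,1)--(0,7)--(6,7)--(6,4)--(5,3)--(4,3)--(3,2)--(2,2)--(2,3)--cycle;
\foreach \a in {-7,...,7}{\draw[gray!50] (\a,0)--(\a,7) (0,\a)--(7,\a) (0,\a)--(7,\a+7);}
\end{scope}
\draw[very thick] (0,7)--(6,7)--(6,4)--(5,3)--(4,3)--(3,2)--(2,2)--(2,3)--(0,1);
\draw[very thick,dashed] (0,1)--(0,7);
\node[left] at (0,4) {\small $x+y+z$};
\node[above right] at (3,7) {\small $y+2z$};
\node[right] at (6,5.5) {\small $x+t$};
\node at (4,2) {\small $2z$};
\node at (1.7,2.15) {\small $t$};
\node at (0.8,1.25) {\small $y$};
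\end{tikzpicture}
\quad
\begin{tikzpicture}[x={(0.476cm,-0.275cm)},y={(0cm,0.55cm)},baseline=2cm]
\begin{scope}
\clip (0,0)--(0,7)--(6,7)--(6,4)--(5,3)--(4,3)--(3,2)--(2,2)--cycle;
\foreach \a in {0,...,7}{\draw (\a,0)--(\a,7) (0,\a)--(7,\a);}
\end{scope}
\foreach \a/\b in {5/3,4/4,1/5,2/2,2/3,0/2}{\draw[fill=gray!20] (\a,\b)--++(1,1)--++(0,1)--++(-1,-1)--cycle;}
\foreach \a/\b in {0/0,1/1}{\draw[fill=gray!75] (\a,\b)--++(1,1)--++(0,1)--++(-1,-1)--cycle;}
\foreach \a/\b in {5/4,4/5,3/5,2/5,1/6,0/6,3/2,2/4,1/4,0/4,1/2,0/3,0/1}{\draw[fill=gray!20] (\a,\b)--++(1,1)--++(-1,0)--++(-1,-1)--cycle;}
\draw[very thick] (0,7)--(6,7)--(6,4)--(5,3)--(4,3)--(3,2)--(2,2)--(0,0);
\draw[very thick,dashed] (0,0)--(0,7);
\draw[blue,thick] (5.5,3.5)--(5.5,4.5)--(4.5,4.5)--(4.5,5.5)--(1.5,5.5)--(1.5,6.5)--(0.5,6.5);
\draw[blue,thick] (3.5,2.5)--(2.5,2.5)--(2.5,4.5)--(0.5,4.5);
\draw[blue,thick] (1.5,1.5)--(1.5,2.5)--(0.5,2.5)--(0.5,3.5);
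\draw[blue,thick] (0.5,0.5)--(0.5,1.5);
\end{tikzpicture}
\quad
\begin{ytableau}
3 & 3 & 2 & 2 & 2 & 1\\
\none & 2 & 2 & 2 & 0\\
\none & \none & 2 & 1\\
\none & \none & \none & 1
\end{ytableau}
\caption{Left: the region $F_{2,2,2,1}$, with its free side dashed. Middle and right: a tiling of $F_{3,2,2,0}$, its lattice paths, and its plane partition. Deleting the dark parallelogram leaves a tiling of $F_{2,2,2,1}$.} \label{fig:flashlight}
\end{figure}

We know of two earlier proofs. Hopkins and Lai argue by induction, using the free boundary version of Kuo condensation due to Ciucu~\cite{ciucu}, who had already treated part of the parameter range. Their base cases rely on~\eqref{eq:symmetric}, on the enumerations of transpose-complementary plane partitions and of tilings of quartered hexagons, and on Kummer's summation. They quote the case $k=n$ of Theorem~\ref{thm:sds} from Proctor~\cite{proctor}. Okada~\cite{okada} derives both theorems from a multivariate identity for intermediate symplectic characters, which also covers $y=0$ and gives $q$-analogs. His proof develops a bialternant formula for these characters, converts their sum into a Pfaffian by the minor summation formula, and then evaluates that Pfaffian.

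The proof given here uses neither condensation nor Pfaffians, and it assumes no product formula for plane partitions, not even~\eqref{eq:symmetric}. Its inputs are the Lindstr\"om--Gessel--Viennot lemma, the Vandermonde determinant, and two textbook formulas for Schur polynomials. All values of the parameters are handled at once.

Here is the idea. Let $N_{n,k}(\mu)$ count the plane partitions of shifted shape $\delta_n+\delta_k$ whose \dfn{diagonal} $(\pi_{1,1},\ldots,\pi_{n,n})$ equals $\mu$. Write $r^n$ for the vector $(r,\ldots,r)$ of length $n$, and write $\mu\subseteq m^n$ when $\mu$ is an integer vector with $m\ge\mu_1\ge\cdots\ge\mu_n\ge0$. The function $N_{n,k}$ is a polynomial, and we show that it has a \dfn{mean value property}:
\begin{equation} \label{eq:meanvalue}
\sum_{\mu\subseteq m^n}N_{n,k}(\mu+t^n)=C_{n,m}\cdot N_{n,k}\bigl((m/2+t)^n\bigr),
\end{equation}
where $C_{n,m}$ depends on neither $k$ nor $t$. For example, $N_{2,1}(\mu)=\frac12(\mu_1-\mu_2+1)(\mu_1+\mu_2+2)$, and for $m=1$, $t=0$ the identity reads $1+3+2=4\cdot\frac32$. We find $C_{n,m}$ by taking $k=n$ and choosing a value of $t$, in general negative, at which all terms of the sum but one cancel. The central value is easy to find because a constant diagonal freezes the first $n$ columns.

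The closest earlier work is Okada's. His Theorem~3.1(1) and Proposition~2.2 in~\cite{okada} together amount to a character version of~\eqref{eq:meanvalue}, so our contribution is the direct argument for~\eqref{eq:meanvalue} and for the value of its constant. Two ingredients of that argument have classical sources. The symmetry in Lemma~\ref{lem:symmetry} is a consequence of Macdonald's bounded Littlewood identity~\cite[I.5, Example~16]{macdonald} (see also~\cite{bressoud}). We need only the symmetry, and we prove it by the device behind the Bender--Knuth involutions~\cite{BK}. Also, letting an invariant Laurent polynomial act on an alternant by shifting exponents, as we do in Lemma~\ref{lem:meanvalue}, is the idea of the Brauer--Klimyk rule~\cite[\S24]{humphreys}.

Section~\ref{sec:background} collects the standard material that we use, and Section~\ref{sec:proof} contains the proof.

\section{Background on paths, tilings, and determinants} \label{sec:background}

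Both theorems are trivial for the empty shape, so we fix $n\ge1$ and $0\le k\le n$. All determinants are $n\times n$, with rows indexed by $i$ and columns by $j$, unless we say otherwise. Put $\lambda\coloneqq\delta_n+\delta_k$ and $d_i\coloneqq\lambda_i-1$, so that
\begin{equation} \label{eq:d}
d_i=n+k+1-2i\quad(i\le k),\qquad d_i=n-i\quad(i>k).
\end{equation}

\subsection{Lattice paths}

Our paths live in $\mathbb{Z}^2$ and have steps $(0,1)$ and $(-1,0)$. Row $i$ of a plane partition $\pi$ of shifted shape $\lambda$ with diagonal $\mu$ is recorded by a path from $A_i\coloneqq(d_i,n-i)$ to $B_i\coloneqq(0,\mu_i+n-i)$. For $r=d_i,\ldots,1$, this path moves from abscissa $r$ to abscissa $r-1$ at height $\pi_{i,i+r}+n-i$. The row inequalities of $\pi$ say that these are indeed paths, and the column inequalities say that each path stays strictly below the previous one. Hence $N_{n,k}(\mu)$ counts families of vertex-disjoint paths $A_i\to B_i$.

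Disjoint paths cannot join the $A$'s to the $B$'s in any other order. In this situation the \dfn{Lindstr\"om--Gessel--Viennot lemma}~\cite{lindstrom,GV} says that the number of families is the determinant whose $(i,j)$ entry counts the paths $A_i\to B_j$. Thus
\begin{equation} \label{eq:lgv}
N_{n,k}(\mu)=\det\bigl(f_i(\mu_j+n-j)\bigr),\qquad\text{where } f_i(s)\coloneqq\frac{1}{d_i!}\prod_{r=1}^{d_i}(s-n+i+r).
\end{equation}
Indeed, for $s\ge n-i$ the number of paths $A_i\to(0,s)$ is the binomial coefficient $f_i(s)$. For $0\le s<n-i$ there are no such paths, and $f_i(s)=0$ because $d_i\ge n-i$.

\subsection{Lozenge tilings}

The same paths encode tilings in the usual way (Figure~\ref{fig:flashlight}). Set $y\coloneqq n-k$ and consider $F_{m+t,y,k,0}$. Put the origin at the bottom of its free side, and let $(1,0)$ and $(0,1)$ be the southeast and north unit steps. Name each unit edge of direction southwest--northeast by its southwest endpoint. The boundary edges of this direction are then exactly $A_1,\ldots,A_n$. Given a tiling, start at $A_i$ and keep passing to the opposite side of the adjacent lozenge. This traces a path, which we stop at the edge $(0,s)$ when the next lozenge sticks out across the free segment from $(0,s)$ to $(0,s+1)$. The part of the region not visited by the paths is covered by lozenges of the third orientation. So tilings correspond bijectively to disjoint path families ending at heights $s<m+t+n$, that is, to elements of $\SPP^{m+t}(\lambda)$.

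No lozenge crosses the lowest $t$ free segments exactly when $\pi_{n,n}\ge t$. In that case all entries of the last $y$ rows are at least $t$, so the last $y$ paths begin with $t$ north steps. The lozenges of these steps fill the parallelogram with corners $(0,0)$, $(y,y)$, $(y,y+t)$, $(0,t)$. Deleting it leaves a tiling of $F_{m,y,k,t}$, and every tiling of $F_{m,y,k,t}$ arises exactly once in this way. This reduction, which also appears in~\cite[\S5.3]{okada}, gives
\begin{equation} \label{eq:tilings}
\M(F_{m,n-k,k,t})=\sum_{\mu\subseteq m^n}N_{n,k}(\mu+t^n).
\end{equation}

\subsection{Schur polynomials and the Vandermonde determinant}

The \dfn{Schur polynomial} $s_\mu(X_1,\ldots,X_n)$ is symmetric and satisfies
\begin{align}
\det\bigl(X_i^{\mu_j+n-j}\bigr)&=s_\mu(X_1,\ldots,X_n)\,\det\bigl(X_i^{n-j}\bigr), \label{eq:bialternant}\\
s_\mu(X_1,\ldots,X_n)&=\sum_{\nu}s_\nu(X_1,\ldots,X_{n-1})\,X_n^{|\mu|-|\nu|}, \label{eq:branching}
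\end{align}
where $|\mu|\coloneqq\sum_i\mu_i$ and the sum is over integer vectors $\nu$ with $\mu_1\ge\nu_1\ge\mu_2\ge\cdots\ge\nu_{n-1}\ge\mu_n$. See~\cite[\S\S I.3 and I.5]{macdonald}.

Finally, the Vandermonde determinant gives
\[W_n(a)\coloneqq\det\bigl((a+n+1-j)^{2(n-i)+1}\bigr)=\prod_{j=1}^n(a+j)\prod_{1\le i<j\le n}\bigl((a+j)^2-(a+i)^2\bigr),\]
with $W_0(a)\coloneqq1$. Therefore, whenever $W_n(b)\ne0$,
\begin{equation} \label{eq:vandermonde}
\frac{W_n(a)}{W_n(b)}=\prod_{1\le i\le j\le n}\frac{2a+i+j}{2b+i+j}.
\end{equation}

\section{Proof of the main results} \label{sec:proof}

Call a sequence of integers $e_1>\cdots>e_n\ge0$ \dfn{closed} if $e_i-2$ occurs in it whenever $e_i\ge2$. By~\eqref{eq:d}, the sequence $d_1,\ldots,d_n$ is closed. We first replace the polynomials in~\eqref{eq:lgv} by monomials. As usual, $0^0=1$.

\begin{lemma} \label{lem:det}
With $c\coloneqq1-(n-k)/2$, we have
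\[N_{n,k}(\mu)=\frac{\det\bigl((\mu_j+n-j+c)^{d_i}\bigr)}{d_1!\cdots d_n!}.\]
\end{lemma}

\begin{proof}
Expand $f_i(s)$ in powers of $u\coloneqq s+c$. Its leading term is $u^{d_i}/d_i!$, and we claim that all other exponents that appear are among $d_{i+1},\ldots,d_n$. For $i>k$ this is clear, since these are all the nonnegative integers below $d_i$. For $i\le k$, the zeros $n-i-1,\ldots,n-i-d_i$ of $f_i$ are symmetric about $n-i-(d_i+1)/2=-c$. So $f_i$ is even or odd in $u$, and the claim holds because the sequence is closed. Row operations in~\eqref{eq:lgv} now remove all but the leading terms.
\end{proof}

From now on we regard $N_{n,k}$ as this polynomial, so that it is defined on all of $\mathbb{R}^n$. For an integer $m\ge0$, let
\[P\coloneqq(X_1\cdots X_n)^{-m/2}\sum_{\mu\subseteq m^n}s_\mu(X_1,\ldots,X_n),\qquad C_{n,m}\coloneqq P(1,\ldots,1).\]

\begin{lemma} \label{lem:symmetry}
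$P$ is unchanged when any one variable $X_i$ is replaced by $X_i^{-1}$.
\end{lemma}

\begin{proof}
Since $P$ is symmetric, it suffices to treat $X_n$. Apply~\eqref{eq:branching} and sum over $\mu$ first. For fixed $\nu\subseteq m^{n-1}$, the parts $\mu_i$ range independently over the intervals $\nu_i\le\mu_i\le\nu_{i-1}$, where $\nu_0\coloneqq m$ and $\nu_n\coloneqq0$. Hence
\[\sum_{\mu\subseteq m^n}s_\mu(X_1,\ldots,X_n)=\sum_{\nu\subseteq m^{n-1}}s_\nu(X_1,\ldots,X_{n-1})\prod_{i=1}^n\bigl(1+X_n+\cdots+X_n^{\nu_{i-1}-\nu_i}\bigr).\]
Each product is a palindromic polynomial in $X_n$ of degree $\nu_0-\nu_n=m$, so it becomes invariant under $X_n\mapsto X_n^{-1}$ after division by $X_n^{m/2}$.
\end{proof}

This symmetry implies the mean value property.

\begin{lemma} \label{lem:meanvalue}
Let $e_1>\cdots>e_n$ be closed, let $c\in\mathbb{R}$, and put $D(\mu)\coloneqq\det\bigl((\mu_j+n-j+c)^{e_i}\bigr)$. Then
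\[\sum_{\mu\subseteq m^n}D(\mu)=C_{n,m}\cdot D(m/2,\ldots,m/2).\]
\end{lemma}

\begin{proof}
Write $P=\sum_a p_aX_1^{a_1}\cdots X_n^{a_n}$, a finite sum over $a\in(\frac12\mathbb{Z})^n$. By~\eqref{eq:bialternant},
\[\sum_{\mu\subseteq m^n}\det\bigl(X_i^{\mu_j+n-j}\bigr)=P\cdot\det\bigl(X_i^{m/2+n-j}\bigr)=\sum_a p_a\det\bigl(X_i^{m/2+n-j+a_i}\bigr).\]
Apply the linear map $X_1^{b_1}\cdots X_n^{b_n}\mapsto(b_1+c)^{e_1}\cdots(b_n+c)^{e_n}$. Row $i$ of each determinant involves only $X_i$, so the map may be applied entry by entry. With $v_j\coloneqq m/2+n-j+c$, we obtain
\[\sum_{\mu\subseteq m^n}D(\mu)=\sum_a p_a\det\bigl((v_j+a_i)^{e_i}\bigr).\]
By Lemma~\ref{lem:symmetry}, $p_a$ does not depend on the signs of $a_1,\ldots,a_n$. We may therefore average each determinant on the right over the $2^n$ choices of signs. By linearity in the rows, this replaces its $(i,j)$ entry with
\[\frac{(v_j+a_i)^{e_i}+(v_j-a_i)^{e_i}}{2}=v_j^{e_i}+\binom{e_i}{2}a_i^2\,v_j^{e_i-2}+\binom{e_i}{4}a_i^4\,v_j^{e_i-4}+\cdots.\]
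The exponents $e_i-2,e_i-4,\ldots$ appearing here are among $e_{i+1},\ldots,e_n$. So the averaged matrix is a unitriangular matrix times $(v_j^{e_i})$, and for every $a$ its determinant is $\det(v_j^{e_i})=D(m/2,\ldots,m/2)$. Finally, $\sum_a p_a=C_{n,m}$.
\end{proof}

The constant $C_{n,m}$ does not depend on the $e_i$ or on $c$, so one well-chosen instance of Lemma~\ref{lem:meanvalue} determines it.

\begin{lemma} \label{lem:constant}
We have $\displaystyle C_{n,m}=\prod_{1\le i\le j\le n}\frac{m+i+j-1}{i+j-1}$.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:meanvalue} take $e_i=2(n-i)+1$ and $c=(1-m)/2$. The right side is $C_{n,m}W_n(-\frac12)$. On the left, $D(\mu)=\det(u_j^{e_i})$, where $U=\{u_1>\cdots>u_n\}$ runs over the $n$-element subsets of $I\cup J$, with
\[I\coloneqq\bigl\{\tfrac{1-m}{2},\tfrac{3-m}{2},\ldots,\tfrac{m-1}{2}\bigr\},\qquad J\coloneqq\bigl\{\tfrac{m-1}{2}+1,\ldots,\tfrac{m-1}{2}+n\bigr\}.\]
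The set $I$ has $m$ elements and satisfies $I=-I$. Since the exponents are odd, the determinant vanishes if $U$ contains $0$ or two opposite numbers. Each remaining $U\ne J$ has a unique element $u$ of least absolute value, and $u\in I$. Replacing $u$ by $-u$ is an involution on these sets. It preserves the order of the columns and negates one of them, so these terms cancel in pairs. Only $U=J$ is left, and it contributes $W_n(\frac{m-1}{2})$. The result follows from~\eqref{eq:vandermonde}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sds} and~\ref{thm:flashlight}]
Lemma~\ref{lem:det}, together with Lemma~\ref{lem:meanvalue} for $e_i=d_i$ and $c=t+1-(n-k)/2$, proves~\eqref{eq:meanvalue}. It remains to evaluate $N_{n,k}(r^n)$.

Suppose first that $r$ is a nonnegative integer. If every diagonal entry of $\pi$ is $r$, then so is every entry in the first $n$ columns, because $\pi_{i,i}\ge\pi_{i,j}\ge\pi_{j,j}$ for $i\le j\le n$. The other columns hold an arbitrary plane partition of unshifted shape $\delta_k$ with entries at most $r$. So the count does not depend on $n\ge k$, and we may compute it with $n=k$. By Lemma~\ref{lem:det} it is then a constant multiple of $W_k(r)$, and it equals $1$ at $r=0$. Thus
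\[N_{n,k}(r^n)=\frac{W_k(r)}{W_k(0)}=\prod_{1\le i\le j\le k}\frac{2r+i+j}{i+j}.\]
(For $k=0$ all three expressions are $1$.) Both sides are polynomials in $r$, so this holds for all real $r$. Taking $r=m/2+t$ and using Lemma~\ref{lem:constant}, we turn~\eqref{eq:meanvalue} into
\begin{equation} \label{eq:final}
\sum_{\mu\subseteq m^n}N_{n,k}(\mu+t^n)=\prod_{1\le i\le j\le n}\frac{m+i+j-1}{i+j-1}\prod_{1\le i\le j\le k}\frac{m+2t+i+j}{i+j}.
\end{equation}
The case $t=0$ is Theorem~\ref{thm:sds}.

For Theorem~\ref{thm:flashlight}, take $(m,n,k)=(x,y+z,z)$. By~\eqref{eq:tilings}, the left side of~\eqref{eq:final} is $\M(F_{x,y,z,t})$. The right side agrees with the stated formula at $t=0$. Raising $t$ by one multiplies it by the following factor, in which $a\coloneqq x+2t$:
\[\prod_{1\le i\le j\le z}\frac{a+2+i+j}{a+i+j}=\prod_{j=1}^{z}\frac{(a+2j+1)(a+2j+2)}{(a+j+1)(a+j+2)}=\prod_{j=1}^{z}\frac{a+z+j+2}{a+j+1}.\]
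This is the factor with $i=t+1$ in the last product of Theorem~\ref{thm:flashlight}, so the two formulas agree for all $t$.
\end{proof}

\begin{remark}
The hypothesis of Lemma~\ref{lem:meanvalue} singles out the shifted double staircases. A closed sequence of length $n$ consists of the first $p$ even and the first $q$ odd nonnegative integers, for some $p+q=n$. This is the sequence~\eqref{eq:d} with $k=q-p$ if $q\ge p$, and with $k=p-q-1$ if $q<p$. So a strict partition $\lambda$ has $(\lambda_1-1,\ldots,\lambda_n-1)$ closed if and only if $\lambda=\delta_n+\delta_k$ for some $0\le k\le n$.
\end{remark}

\end{document}
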